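# Alexander polynomials of two-component links from triples of Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Alexander polynomial of a two-component link satisfies two conditions found by Torres. They are known to be sufficient for linking numbers $0,\pm1$ and insufficient for linking numbers of absolute value at least $3$. We settle the remaining case: the polynomial $1+xy+x^2y^2+x^3y^3-x^2-xy^3$ satisfies them with linking number $2$, but belongs to no link. We also give a necessary and sufficient condition for every nonzero linking number, in terms of Lagrangians of a residue form. For an explicit family of polynomials, this condition amounts to the existence of a rational point on a curve of genus one.

**MSC 2020:** 57K10, 57K14, 11E39, 11G30.

## 1. Introduction

In [To53], Torres found two conditions satisfied by the Alexander polynomial of every link. Fox then asked for a characterization of these polynomials [Fo62, Problem 2]. For two components with linking number $\ell$, the Torres conditions are sufficient if $\ell=\pm1$, by Levine [Le67], and if $\ell=0$, by Bailey [Ba77]. Bailey also described the Alexander polynomials, for every $\ell$, by determinants of hermitian matrices of unrestricted size. From this description, Hillman [Hi81] derived a further condition on ideals of cyclotomic rings and gave a counterexample with $\ell=6$. Platt [Pl86] gave counterexamples for all $|\ell|\geq3$. To our knowledge, the case $|\ell|=2$ has remained open, and no criterion free of Bailey's matrices was known.

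In this paper, we give such a criterion and show that the Torres conditions are insufficient for $|\ell|=2$. The criterion is arithmetic. When the polynomial defines a smooth curve, it requires a certain divisor on this curve to be a norm, up to the divisor of a symmetric function. We do not treat three or more components, and we do not obtain an algorithm. Indeed, we show that the problem contains that of finding rational points on a family of genus one curves, in which the Hasse principle fails.

One step of our proof resembles a construction of Florens and Moussard [FM19]. Extending [FKSZ18], they obtain the twisted homology, torsion and intersection form of a $4$-manifold from three Lagrangians in the twisted homology of a surface. The Alexander module is the quotient by the sum of the Lagrangians, and the intersection form is Wall's form of the triple [Wa69]. Our step goes in the opposite direction. From a polynomial we build two Lagrangians with the required quotient, and we look for a third. Wall's form of the triple is then a matrix to which Bailey's theorem applies.

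The correspondence between linking forms and pairs of Lagrangians belongs to the algebraic theory of surgery [Ra81]. Our criterion for irreducible polynomials is a hermitian analogue of the relation between self-linked ideals and symmetric matrices [KU97]. Arithmetic obstructions to symmetric determinantal representations of plane curves were studied in [II17]. The reciprocity argument for $\ell=2$ is modelled on the count of deficient places by Poonen and Stoll [PS99].

**Plan of the paper.** Section 2 contains the statements and Section 3 the results we quote. Sections 4 and 5 treat lattices and triples of Lagrangians. The characterization is proved in Section 6 and translated into divisors in Section 7. Section 8 deals with linking number two, and Section 9 with examples of linking number three.

**Conventions.** Links are oriented, lie in $S^3$ and have two components. Taking mirror images, we assume $\ell\geq1$. We set $\Lambda=\mathbb Z[x^{\pm1},y^{\pm1}]$ and denote its fraction field by $\mathbb F$. A bar denotes the involution inverting $x$ and $y$. An element is *symmetric* if it equals its conjugate. A prime ideal, closed point or irreducible factor is *self-conjugate* if the involution preserves it, up to a unit in the case of a factor. Half-integral powers of $xy$ count as units when we speak of ideals and divisors.

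## 2. Statement of the results

Set
$$s=xy,\qquad [n]=\frac{s^{n/2}-s^{-n/2}}{s^{1/2}-s^{-1/2}},\qquad z=(1-x)(1-y)s^{-1/2},\qquad \eta=z\,[\ell-1].$$
A *Torres polynomial* with linking number $\ell$ is a symmetric element $\Delta\in s^{(\ell-1)/2}\Lambda$ such that
$$\Delta(x,1)=[\ell]_{s=x}\,\Delta_1(x),\qquad \Delta(1,y)=[\ell]_{s=y}\,\Delta_2(y),$$
where the $\Delta_i$ are integral Laurent polynomials with $\Delta_i(1)=1$. The Alexander polynomial of a link with linking number $\ell$ has this form after multiplication by a unit [To53]. We call $\Delta$ *realizable* if it arises in this way.

A *splitting* of $\Delta$ is a pair of symmetric elements $A,B\in\Lambda$ with $\Delta=[\ell]A+\eta B$. Splittings always exist (Lemma 3.2), and they satisfy $A(1,1)=1$.

### 2.1. The characterization

Call a pair $(A,B)$ of symmetric elements of $\Lambda$ *admissible* if $A$ and $B$ have no common factor and $A(1,1)=1$. Given admissible pairs $(A_i,B_i)_{0\leq i\leq n}$, set $A=A_0\cdots A_n$ and $R=\Lambda/(A)$. Let $K$ be the total ring of fractions of $R$.

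The element $B_i$ is invertible in $K/(A_i)$, and multiplication by $A/A_i$ maps $K/(A_i)$ into $K$. Hence the module $T=\bigoplus_i\Lambda/(A_i,B_i)$ carries the *residue form*
$$\langle a,b\rangle=\sum_i\frac{A}{A_i}\cdot\frac{a_i\bar b_i}{B_i}\ \in K/R.$$
The family is *balanced* if $T$ has a Lagrangian, that is, a submodule equal to its orthogonal. By Lemma 4.3, this can be tested on finitely many modules of finite length.

**Theorem 2.1.** *A Torres polynomial $\Delta$ is realizable if and only if*
$$\Delta=\big([\ell]A_0+\eta B_0\big)A_1\cdots A_n$$
*for some balanced family $(A_i,B_i)_{0\leq i\leq n}$.*

**Corollary 2.2.** *Let $\Delta$ be an irreducible Torres polynomial with $\ell\geq2$. Then $\Delta$ is realizable if and only if it has a splitting $(A,B)$ such that $(A,B):I=\bar I$ for some ideal $I$.*

*If $\Lambda/(\Delta)$ is normal, the condition on $(A,B)$ means that $\Lambda_{\mathfrak p}/(A,B)$ has even length for every self-conjugate prime $\mathfrak p$ of height two.*

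### 2.2. The curve of a polynomial

Let $C$ be the curve $\Delta=0$ in the two-dimensional torus over $\mathbb Q$. It contains the reduced divisor $D$ formed by the points $(1,\zeta)$ and $(\zeta,1)$ with $\zeta^\ell=1\neq\zeta$. Call a divisor a *norm* if it equals $Z+\bar Z$, with $Z$ defined over $\mathbb Q$. An invariant divisor is a norm exactly when its coefficients at the self-conjugate closed points are even.

**Proposition 2.3.** *Let $\Delta$ be an irreducible Torres polynomial with $\ell\geq2$ and $C$ smooth.*

(a) *If $\Delta$ is realizable, it has a splitting $(A,B)$ such that $\operatorname{div}(A/\eta)+D$ is a norm on $C$.*

(b) *Let $\ell=3$. Assume that, for every prime $p$, the reduction of $\Delta$ modulo $p$ is squarefree and has at most one self-conjugate irreducible factor. For $p\neq3$, assume also that its zero locus is smooth at the reductions of the points of $D$. Then $\Delta$ is realizable if and only if $\operatorname{div}(g)+D$ is a norm for some symmetric $g\in\mathbb Q(C)^\times$.*

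### 2.3. Linking numbers two and three

**Theorem 2.4.** *The Torres polynomial*
$$(xy)^{-3/2}\,\big(1+xy+x^2y^2+x^3y^3-x^2-xy^3\big),$$
*with linking number $2$, is not realizable.*

Together with [Le67, Ba77, Pl86], this shows that the Torres conditions are sufficient exactly for the linking numbers $0$ and $\pm1$.

For the last statement, set $u=x+x^{-1}$. Consider the Torres polynomials with linking number $3$
$$\Theta_k=\big(1+k(2-u)\big)(s+1+s^{-1})-(u-2)(u+1).$$

**Theorem 2.5.** *Let $k\geq1$ be such that every prime factor of $3k+1$ is congruent to $1$ modulo $3$. Then $\Theta_k$ is realizable if and only if the smooth projective curve*
$$\Gamma_k:\quad v^2=4(3r^2+1)(r^2-1)-3\big((3-k)r^2+k+1\big)^2$$
*has a rational point. This holds for $k=2,4,6,10$. It fails for $k=16$, although $\Gamma_{16}$ has points over $\mathbb R$ and over every $\mathbb Q_p$.*

## 3. Preliminaries

### 3.1. Bailey's theorem

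We use Bailey's theorem in the following form; see [Ba77], [Hi81] and [Hi12, Chapter 7].

**Theorem 3.1 (Bailey).** *A Torres polynomial $\Delta$ is realizable if and only if*
$$\Delta=\pm\det(H)\,\big([\ell]+\eta\,v^*H^{-1}v\big)$$
*for a column $v$ and a hermitian matrix $H$ over $\Lambda$ such that $H(1,1)$ is diagonal with entries $\pm1$.*

The sign in front of $\eta$ is immaterial, since $H$ may be replaced by $-H$.

**Lemma 3.2.** *Every Torres polynomial has a splitting.*

*Proof.* The difference $\Delta-[\ell]\Delta_1(x)\Delta_2(y)$ vanishes for $x=1$ and for $y=1$. It therefore equals $zE$, with $E\in s^{\ell/2}\Lambda$ symmetric. Since $[\ell-1]^2-[\ell][\ell-2]=1$, we may take $A=\Delta_1\Delta_2-z[\ell-2]E$ and $B=[\ell-1]E$. ∎

### 3.2. Pairs of Lagrangians

Finitely generated projective $\Lambda$-modules are free [Sw78]. For such a module $Q$, let $Q^*$ be its antilinear dual. The module $\mathcal H=Q\oplus Q^*$ carries the skew-hermitian form
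$$\langle(q,\phi),(q',\phi')\rangle=\overline{\phi'(q)}-\phi(q'),$$
with quadratic refinement $\overline{\phi(q)}\in\Lambda/\{a+\bar a\}$. A Lagrangian of $\mathcal H$ is a direct summand, equal to its orthogonal, on which the refinement vanishes. A pair of Lagrangians defines a class in the Wall group $L_3(\Lambda)$, additive under direct sums. We need two facts. The first holds over $\mathbb Z[x^{\pm1}]$ as well.

* **(W1)** The class of a pair vanishes if and only if, after adding a pair of complementary Lagrangians, there is a third Lagrangian complementary to both members [Ra01, §9].
* **(W2)** One has $L_3(\mathbb Z)=0$ and $L_3(\mathbb Z[x^{\pm1}])\simeq\mathbb Z/2$. The specializations $y=1$ and $x=1$ give an isomorphism $L_3(\Lambda)\simeq L_3(\mathbb Z[x^{\pm1}])\oplus L_3(\mathbb Z[y^{\pm1}])$ [Sh69].

### 3.3. Brauer groups

We write $(a,b)$ for the class of a quaternion algebra. The following facts are standard, see [GS06]. Corestriction commutes with residues and with extension of scalars, and satisfies the projection formula. A class in $\operatorname{Br}\mathbb Q(t)$ with no residue on the affine line comes from $\operatorname{Br}\mathbb Q$. The local invariants of a class in $\operatorname{Br}\mathbb Q$ sum to zero.

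## 4. Self-dual lattices

Fix a symmetric $A\in\Lambda$ with $A(1,1)=1$. Let $R=\Lambda/(A)$ and let $K$ be its total ring of fractions.

A factor $F$ of $A$ that is associate to $\bar F$ can be normalized to be symmetric, with $F(1,1)=1$. Indeed, write $\bar F=\pm x^iy^jF$. Since $F(1,1)=\pm1$, the sign is positive. If $i$ or $j$ were odd, the monomials of $F$ would pair off and $F(1,1)$ would be even.

Let $V$ be a finitely generated $K$-module with a nonsingular hermitian form $\beta:V\times V\to K$. The *order* of $V$ is the product of the irreducible factors of $A$, each raised to the length of $V$ at that factor. A *lattice* is a finitely generated $R$-submodule $M$ that spans $V$. Its dual is the lattice
$$M^\#=\{v\in V\mid\beta(v,M)\subset R\}\simeq\overline{\operatorname{Hom}_R(M,R)}.$$

The ring $R$ is Gorenstein, which has two consequences [BH98, Theorem 3.3.10]. First, an element of $K$ lies in $R$ as soon as it does so at every height one prime of $R$. Thus $M^\#$ depends only on the localizations of $M$ at these primes. Second, at such a prime, $\operatorname{Hom}(-,R)$ is an exact duality on finitely generated torsion-free modules. In particular, $\#$ exchanges sums and intersections there.

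Call $M$ *almost self-dual* if $M$ and $M^\#$ agree at all height one primes. Then $M^\#$ is self-dual and contains $M$.

**Lemma 4.1.** *Assume that $V$ contains a self-dual lattice $M$.*

(a) *Every lattice $N$ with $N\subset N^\#$ lies in a self-dual lattice.*

(b) *For every $K$-submodule $U$ with $U\subset U^\perp$, the module $U^\perp/U$ contains a self-dual lattice.*

*Proof.* It suffices to find almost self-dual lattices, so we compute at height one primes. For (a), the dual of $(M\cap N^\#)+N$ is $(M+N)\cap N^\#$. These are equal by the modular law.

For (b), the quotient $M/(M\cap U^\perp)$ is torsion-free, so every functional on $M\cap U^\perp$ extends to $M$. The dual of $M\cap U^\perp$ in $V/U$ is therefore the image of $M$. Its intersection with $U^\perp/U$ is the image of $M\cap U^\perp$, which is thus almost self-dual. ∎

A *linking form of order $A$* is a $\Lambda$-module $M$ with a square presentation matrix of determinant $A$, together with a nonsingular hermitian form $h:M\times M\to\mathbb F/\Lambda$.

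**Lemma 4.2.** *Through $h=\beta/A$, linking forms of order $A$ are the same as self-dual lattices in modules $V$ of order $A$.*

*Proof.* A linking form $M$ has projective dimension at most one. Its associated primes therefore have height one in $\Lambda$, and it embeds in $V=M\otimes_RK$. Nonsingularity means that $M=M^\#$.

Conversely, a self-dual lattice is a dual module over the two-dimensional Cohen–Macaulay ring $R$. It thus has depth two at the maximal ideals of its support, hence projective dimension at most one over $\Lambda$. Being torsion, it has a square presentation matrix, whose determinant is the order of $V$. ∎

Now let $(A_i,B_i)$ be admissible pairs with $\prod A_i=A$. Their *associated module* is
$$V=\bigoplus_iK/(A_i),\qquad \beta(a,b)=\sum_i\frac A{A_i}\,B_i\,a_i\bar b_i.$$
It is nonsingular and has order $A$. The lattice $N=\bigoplus_i\Lambda/(A_i)$ has dual $N^\#=\bigoplus_iB_i^{-1}\big(\Lambda/(A_i)\big)$. Hence $N^\#/N\simeq T$, and $\beta$ induces the residue form on $T$.

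**Lemma 4.3.** *The following are equivalent:*

(i) *the family is balanced;*

(ii) *$T_{\mathfrak p}$ has a Lagrangian for every self-conjugate minimal prime $\mathfrak p$ of $T$;*

(iii) *$V$ contains a self-dual lattice.*

*If the submodules of $T_{\mathfrak p}$ form a chain, then $T_{\mathfrak p}$ has a Lagrangian exactly when its length is even.*

*Proof.* Lagrangians of $T$ correspond to self-dual lattices containing $N$. So (i) and (iii) are equivalent by Lemma 4.1(a), and (i) gives (ii) by localization.

Assume (ii), and choose a Lagrangian at each self-conjugate minimal prime. For each pair $\mathfrak p\neq\bar{\mathfrak p}$ of minimal primes, choose $0\subset T_{\mathfrak p}$ and the whole of $T_{\bar{\mathfrak p}}$. The elements of $N^\#$ whose images lie in all the chosen submodules form an almost self-dual lattice. This gives (iii).

The last assertion holds because a submodule and its orthogonal have complementary lengths. ∎

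## 5. Hermitian matrices from triples of Lagrangians

A hermitian matrix $H$ of size $n$ with nonzero determinant *presents* the form $(a,b)\mapsto b^*H^{-1}a\in\mathbb F/\Lambda$ on $\Lambda^n/H\Lambda^n$. We keep the hypotheses of Section 4 on $A$, and prove the following.

**Proposition 5.1.** *Every linking form of order $A$ is presented by a hermitian matrix.*

Let $L_\alpha,L_\beta\subset\mathcal H$ be Lagrangians that are complementary over $\mathbb F$. Write $\xi=\xi_\alpha+\xi_\beta$ for the resulting decomposition over $\mathbb F$. We equip $\mathcal H/(L_\alpha+L_\beta)$ with the form $(\xi,\xi')\mapsto\langle\xi_\alpha,\xi'\rangle\in\mathbb F/\Lambda$. Adding a pair of complementary Lagrangians does not change this form.

**Lemma 5.2.** *Every linking form $(M,h)$ of order $A$ comes from such a pair.*

*Proof.* Write $M=Q/P$ with $P\subset Q$ free. Lift $h$ to a sesquilinear form $c:Q\times Q\to A^{-1}\Lambda$. The constant coefficient of $A$ is odd, so $1-A=\rho+\bar\rho$ for some $\rho\in\Lambda$. Then $b=\rho c+(\rho c)^*$ is a hermitian lift of $h$. Set
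$$L_\alpha=Q^*,\qquad L_\beta=\{(p,b(p,\cdot))\mid p\in P\}\subset Q\oplus Q^*.$$
The quadratic refinement vanishes on $L_\beta$, because $c$ takes values in $\Lambda$ on $P$.

Nonsingularity of $h$ says that $q\mapsto b(q,\cdot)$ induces an isomorphism $Q/P\simeq P^*/Q^*$. Hence the map $\mathcal H\to P^*$ given by $(q,\phi)\mapsto(b(q,\cdot)-\phi)|_P$ is onto, with kernel $L_\beta$. This map is the pairing with $L_\beta$, so $L_\beta$ is a Lagrangian.

Finally, $\mathcal H/(L_\alpha+L_\beta)=Q/P$. For $\xi=(q,\phi)$ and $\xi'=(q',\phi')$, we have $\langle\xi_\alpha,\xi'\rangle=b(q,q')-\phi(q')$, which is $h(q,q')$ modulo $\Lambda$. ∎

**Lemma 5.3.** *If the class of $(L_\alpha,L_\beta)$ in $L_3(\Lambda)$ vanishes, its linking form is presented by a matrix $G+G^*$.*

*Proof.* By (W1), we may assume that some Lagrangian $L_\gamma$ is complementary to both. For $a\in L_\alpha$, there is a unique $c\in L_\gamma$ with $a+c\in L_\beta$. Wall's form of the triple is
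$$\lambda(a,a')=\langle c,a'\rangle.$$
As $L_\beta$ is a Lagrangian, $\lambda$ is hermitian with diagonal values of the form $e+\bar e$. Its matrix is therefore some $G+G^*$.

Identify $L_\gamma$ with $L_\alpha^*$. Then $\mathcal H/(L_\alpha+L_\beta)$ is the cokernel of $\lambda$. Over $\mathbb F$ we have $c_\alpha=-a$, so that $\langle c_\alpha,c'\rangle=\lambda(a,a')$. Thus $\lambda$ presents the linking form. ∎

Both lemmas hold over $\mathbb Z[x^{\pm1}]$ with the same proofs.

*Proof of Proposition 5.1.* Let $E_x$ be the linking form presented by the $1\times1$ matrix $\theta=x-1+x^{-1}$. We claim that its pair of Lagrangians is nontrivial in $L_3(\mathbb Z[x^{\pm1}])$.

Otherwise $\det(G+G^*)=\pm\theta$ for some $G$, by Lemma 5.3. The integral quadratic forms $G(1)$ and $G(-1)$ agree modulo $2$, so they have the same Arf invariant. The determinants of their symmetrizations then agree modulo $8$. This contradicts $\theta(1)=1$ and $\theta(-1)=-3$.

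Define $E_y$ in the same way, and let $M$ be a linking form of order $A$. By (W2), there is $E\in\{0,E_x,E_y,E_x\oplus E_y\}$ such that $M\oplus E$ comes from a pair with trivial class. So $M\oplus E$ is presented by a hermitian matrix, and so is $M\oplus E\oplus(-E)$.

Write the latter as $P_1^\#/P_1$, for a free hermitian module $P_1$ with dual $P_1^\#\subset P_1\otimes\mathbb F$. Let $P_2$ be the preimage of the diagonal of $E\oplus(-E)$. The quotient $P_1^\#/P_2\simeq M\oplus E$ has projective dimension at most one, so $P_2$ is free. The form takes values in $\Lambda$ on $P_2$, and $P_2^\#/P_2\simeq M$ as linking forms. ∎

## 6. Proof of the characterization

*Proof of Theorem 2.1.* Assume first that $\Delta$ comes from a balanced family, and set $A=\prod A_i$. By Lemmas 4.3 and 4.1(a), the associated module has a self-dual lattice $M\supset N$. By Lemma 4.2 and Proposition 5.1, $M$ is presented by a hermitian matrix $H$. Its determinant is symmetric and associate to $A$, hence equals $\pm A$.

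Let $v$ represent the element $(1,0,\dots,0)\in N$. Then
$$v^*H^{-1}v\equiv B_0/A_0\pmod\Lambda.$$
The difference is a symmetric polynomial. It is a sum of terms $\pm g\bar g$, since $g+\bar g=(1+g)(1+\bar g)-g\bar g-1$. We may therefore append diagonal entries $\pm1$ to $H$, and corresponding entries to $v$, to obtain $v^*H^{-1}v=B_0/A_0$.

Append two more diagonal entries $1$ and $-1$, with zero entries in $v$. Now $H(1,1)$ is unimodular, odd and indefinite, so an integral change of basis diagonalizes it. By Theorem 3.1, $\Delta$ is realizable.

Conversely, let $H$ and $v$ be as in Theorem 3.1. Set $A=\pm\det H$, with $A(1,1)=1$. Write $v^*H^{-1}v=B_0/A_0$ in lowest terms, normalized so that $(A_0,B_0)$ is admissible. Then $A_0$ divides $A$, and
$$\Delta=\big([\ell]A_0+\eta B_0\big)\,A/A_0.$$
The module $V=\operatorname{coker}(H)\otimes_RK$ has order $A$ and contains a self-dual lattice. We reduce it to diagonal form.

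The annihilator of $\beta(v,v)=(A/A_0)B_0$ in $K$ is $A_0K$. Hence $U_0=A_0Kv$ is isotropic. In $U_0^\perp/U_0$, the class of $v$ generates a nonsingular submodule isomorphic to $K/(A_0)$. Let $V'$ be its orthogonal complement. Choose a maximal isotropic submodule $W\subset V'$ and set $V''=W^\perp/W$.

The module $V''$ has no nonzero isotropic submodule. It therefore vanishes at the factors of $A$ that are not self-conjugate. At a self-conjugate factor $\pi$, it is killed by $\pi$: if the least power killing it were $\pi^e$ with $e\geq2$, then $\pi^{e-1}V''_{(\pi)}$ would be isotropic.

So $V''$ is a sum of hermitian spaces over the fraction fields of rings $\Lambda/(\pi)$. These fields have characteristic zero, since $\pi(1,1)=1$. Diagonalize the spaces, and rescale the basis vectors so that the diagonal entries come from symmetric polynomials. We obtain admissible pairs $(A_i,B_i)$, for $1\leq i<n$.

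Altogether, $K/(A_0)\oplus V''=U^\perp/U$ for an isotropic submodule $U\subset V$. If $F$ is the order of $U$, then $A=F\bar F\,A_0\cdots A_{n-1}$. Set $(A_n,B_n)=(F\bar F,1)$.

The associated module of the family $(A_i,B_i)_{0\leq i\leq n}$ is $U^\perp/U\oplus K/(A_n)$. Its first summand contains a self-dual lattice by Lemma 4.1(b). Its second summand contains the self-dual lattice $\Lambda/(A_n)$. By Lemma 4.3, the family is balanced. ∎

*Proof of Corollary 2.2.* The factor $[\ell]A_0+\eta B_0$ takes the value $\ell$ at $(1,1)$, so it is not a unit. Irreducibility forces $A_i=1$ for $i\geq1$. Moreover, every splitting is admissible, since a common factor of $A$ and $B$ divides $\Delta$ and takes the value $\pm1$ at $(1,1)$.

For a single pair, the orthogonal of $I/(A,B)$ is $\big((A,B):\bar I\big)/(A,B)$. This proves the first assertion.

If $\Lambda/(\Delta)$ is regular at a height two prime $\mathfrak p\supset(A,B)$ of $\Lambda$, then $\Lambda_{\mathfrak p}/(A,B)$ is a quotient of a discrete valuation ring. The second assertion now follows from Lemma 4.3. ∎

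## 7. Divisors on the curve

Set $S=\Lambda/(\Delta)$ and $J=([\ell],\eta)$. Since $[\ell-1]$ is a unit modulo $[\ell]$, we have $J=([\ell],z)$. Over $\mathbb Q$, this ideal defines the reduced scheme $D$. For a splitting $(A,B)$, set $f=-A/\eta$. On $C$ we have $B=[\ell]f$, so
$$(A,B)\,S=f\,JS.\tag{1}$$

*Proof of Proposition 2.3(a).* Take the balanced splitting given by Corollary 2.2. By (1), the coefficient of $\operatorname{div}(f)+D$ at a point $\mathfrak p$ of $C$ is the length of $\Lambda_{\mathfrak p}/(A,B)$. At self-conjugate points, it is even by Lemma 4.3. ∎

*Proof of Proposition 2.3(b).* Necessity is part (a). For sufficiency, we first describe $S$ near the zero set $V(J)$.

The ring $S$ is normal, since $C$ is smooth and all reductions of $\Delta$ are squarefree. It is regular at every maximal ideal $\mathfrak m\supset J$. In residue characteristic $p\neq3$, this follows from the hypothesis. For $p=3$, we have $\mathfrak m=(3,x-1,y-1)$, and $\Delta(1,1)=3$ shows that $\Delta\notin\mathfrak m^2$.

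Hence $JS$ is invertible. We still write $D$ for its divisor on $\operatorname{Spec}S$. Fix a splitting $(A_0,B_0)$, with function $f_0$. As $\Delta\notin\mathfrak m^2$, the elements $A_0$ and $B_0$ do not both lie in $\mathfrak m$. By (1), $f_0$ is a basis of the $\Lambda/J$-module $(JS)^{-1}/S$.

Let $\omega$ be a primitive cube root of unity. Evaluation at $(1,\omega)$ and $(\omega,1)$ gives
$$\Lambda/J\simeq\mathbb Z[\omega]\times_{\mathbb F_3}\mathbb Z[\omega].$$
The symmetric units of this ring are $\pm1$. Its Picard group is trivial, because $\mathbb Z[\omega]$ is principal and its units map onto $\mathbb F_3^\times$.

Now let $g$ be symmetric, with $\operatorname{div}(g)+D$ a norm on $C$. Above each prime $p$ there is at most one self-conjugate component, and it has multiplicity one. After multiplying $g$ by an integer, we thus have $\operatorname{div}(g)+D=Z+\bar Z$ on $\operatorname{Spec}S$.

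The fractional ideal $\mathfrak a=\{h\mid\operatorname{div}(h)+Z\geq0\}$ is invertible near $V(J)$, so $\mathfrak a/J\mathfrak a$ is free of rank one. Choose $h\in\mathfrak a$ generating it, and replace $g$ by $gh\bar h$. We may then assume that $Z$ is effective and disjoint from $V(J)$.

It follows that $g$ is another symmetric basis of $(JS)^{-1}/S$. So $\pm g=f_0+c$, with $c\in S$ symmetric. Every element of $\Lambda$ opposite to its conjugate has the form $e-\bar e$, and therefore $c$ lifts to a symmetric element of $\Lambda$.

The splitting $(A_0-\eta c,\ B_0+[3]c)$ has function $\pm g$. By (1), its ideal has divisor $Z+\bar Z$. Corollary 2.2 shows that $\Delta$ is realizable. ∎

## 8. Linking number two

In this section, $\Delta$ is the polynomial of Theorem 2.4. It is a Torres polynomial with $\Delta_1=x-1+x^{-1}$ and $\Delta_2=1$, and here $\eta=z$. From a link realizing it, we construct a class in $\operatorname{Br}\mathbb Q$ that violates reciprocity.

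### 8.1. The curve

Set
$$\xi=\frac{x-1}{x+1},\qquad\zeta=\frac{y-1}{y+1},\qquad t=\xi\zeta,\qquad\delta=\xi^2.$$
The involution changes the signs of $\xi$ and $\zeta$. Expanding gives
$$32\,\Delta=\big((1+x)(1+y)s^{-1/2}\big)^3\,\big(a\xi^2+c+b\zeta^2\big),$$
where
$$a=3-t,\qquad b=3t-1,\qquad c=(1+t)(1+12t+t^2).$$
The quotient of $C$ by the involution therefore has the smooth projective model
$$Y:\quad a\delta^2+c\,\delta+bt^2=0.$$

The discriminant of this equation is
$$d=c^2-4abt^2=t^3(w^3+26w^2+204w+248),\qquad w=t+t^{-1}.$$
The cubic vanishes neither at $w=\pm2$ nor at its critical points $-6$ and $-34/3$. So $d$ has six simple roots, and $Y$ has genus $2$.

The function $\delta$ has a simple pole over $t=3$, a simple zero over $t=1/3$, a double zero over $t=0$ and a double pole over $t=\infty$. The double cover of $Y$ defined by $\sqrt\delta$ thus has two branch points and genus $4$. Since $\Delta$ has bidegree $(3,3)$, its arithmetic genus in $\mathbb P^1\times\mathbb P^1$ is also $4$. Hence $\Delta$ is irreducible and $C$ is smooth. The two ramification points form the divisor $D$.

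Call a closed point of $Y$ *inert* if it is neither ramified nor split in this cover. The point above it is self-conjugate. It therefore lies in the torus, because the involution exchanges the values $0$ and $\infty$ of $x$ and of $y$.

Assume from now on that $\Delta$ is realizable. Let $(A,B)$ be given by Proposition 2.3(a), and view $A$ as a function on $Y$. On $C$, the divisor of $z$ is the sum of the zero divisors of $\xi$ and $\zeta=t/\xi$. This sum is $D$ plus the fibre over $t=0$. Consequently:

$(\ast)$ *At an inert point of $Y$, the order of $A$ is odd if and only if the point lies over $t=0$.*

### 8.2. A Brauer class

For $\kappa\in\mathbb Q^\times$, set $G=\kappa aA/t$ and
$$\mathcal B=\operatorname{Cor}_{\mathbb Q(Y)/\mathbb Q(t)}(\delta,G).$$

**Lemma 8.1.** *For a suitable $\kappa$, the class $\mathcal B$ comes from $\operatorname{Br}\mathbb Q$.*

*Proof.* By $(\ast)$, $G$ has even order at all inert points that are not over $t=3$. The class $(\delta,G)$ has no residue at split points. So $\mathcal B$ has residues at most at $t=3$ and $t=1/3$.

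The norm of $\delta$ is $ab$ modulo squares. The factor $\kappa$ therefore contributes $(ab,\kappa)$, whose residue at $t=3$ is $\kappa$. Choose $\kappa$ so that $\mathcal B$ has no residue there. Then $\mathcal B$ has no residue on the affine line $\mathbb P^1\setminus\{1/3\}$. ∎

Fix such a $\kappa$. The class $\mathcal B\in\operatorname{Br}\mathbb Q$ has order at most two.

**Lemma 8.2.** *The class $\mathcal B$ is nontrivial over $\mathbb R$.*

*Proof.* Embed $\mathbb Q(t)$ in $\mathbb R$ by a transcendental number $t_0\in(1/3,3)$. We have $d>0$ on $\mathbb R$. For $t\geq0$ this is because $d$ has positive coefficients, and for $t<0$ because $ab<0$. Consider the two roots
$$\delta_+=\frac{-2bt^2}{c+\sqrt d}\quad(t\geq t_0),\qquad \delta_-=-\frac{c+\sqrt d}{2a}\quad(t\leq t_0).$$
Both are finite and negative on the indicated intervals, and both tend to $-3$ at infinity.

Together they trace an arc in $Y(\mathbb R)$ that passes over $t=\infty$ and joins the two points $P_\pm$ above $t_0$. Since $\delta<0$ on this arc, its algebraic points are inert. The arc crosses $t=0$ exactly once. By $(\ast)$, $A(P_+)$ and $A(P_-)$ have opposite signs, and hence so do $G(P_+)$ and $G(P_-)$.

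Over $\mathbb R$, the class $\mathcal B$ is $(-1,G(P_+))+(-1,G(P_-))$. It is therefore nontrivial. ∎

**Lemma 8.3.** *The class $\mathcal B$ is trivial over every $\mathbb Q_p$.*

*Proof.* Substitute $t=(m^2+3)/(3m^2+1)$, so that $b/a=m^{-2}$. The equation of $Y$ becomes
$$\Big(\delta+\frac tm\Big)^2=\delta\Big(\frac{2t}m-\frac ca\Big)=\frac{\delta\,\Phi(m)}{m^2(3m^2+1)^2},$$
where
$$\Phi(m)=m^3\,\Psi(m+m^{-1}),\qquad\Psi(w)=-23w^3+6w^2-20w+8.$$
Suppose that a field $L$ contains an element $m$, transcendental over $\mathbb Q$, with $\Phi(m)$ a square. Then $\delta$ is a square in $\mathbb Q(Y)\otimes_{\mathbb Q(t)}L$, so $\mathcal B$ vanishes over $L$. For a $p$-adic field $L$, any nonzero square value of $\Phi$ suffices, since $m$ can be perturbed.

For $p=2$ and $p=3$, the value $\Phi(0)=-23$ is a square in $\mathbb Q_p$.

Let $p\geq5$. Regard $\Psi$ modulo $p$ as a nonzero binary cubic form. It has a root of odd multiplicity in $\mathbb P^1(\overline{\mathbb F}_p)$. This root is not $\pm2$, since $\Psi(2)=-192$ and $\Psi(-2)=256$. It thus has two distinct preimages under $m\mapsto m+m^{-1}$, and $\Phi$ has a finite root of odd multiplicity modulo $p$.

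The curve $v^2=\Phi(m)$ is then geometrically irreducible over $\mathbb F_p$. By the Weil bound, it has a point with $v\neq0$ over some extension of odd degree. By Hensel's lemma, $\Phi$ takes a nonzero square value over an extension of $\mathbb Q_p$ of odd degree. As $2\mathcal B=0$, the class vanishes over $\mathbb Q_p$. ∎

*Proof of Theorem 2.4.* If $\Delta$ were realizable, Lemmas 8.1–8.3 would give a class in $\operatorname{Br}\mathbb Q$ with exactly one nonzero local invariant. This is impossible. ∎

## 9. Examples with linking number three

We prove Theorem 2.5. Its hypothesis implies that $k$ is even. Set
$$\nu=1+k(2-u),\qquad q=(u-2)(u+1),$$
so that $C$ has the equation $s+1+s^{-1}=q/\nu$. Note that $\nu$ takes the values $1$ and $3k+1$ at the roots of $q$.

**Lemma 9.1.** *The polynomial $\Theta_k$ satisfies the hypotheses of Proposition 2.3(b).*

*Proof.* As a quadratic polynomial in $s$, it is primitive and has discriminant $(q+\nu)(q-3\nu)$. The two factors are coprime and do not vanish at $u=\pm2$. Their discriminants $(k-1)(k-5)$ and $9k^2+18k+21$ are nonzero. Hence $\Theta_k$ is irreducible and $C$ is smooth.

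Use the coordinates $(x,s)$. At $(1,\omega)$, the logarithmic derivative $s\,\partial_s\Theta_k$ equals $\omega-\bar\omega$. At $(\omega,\omega)$, the derivative $x\,\partial_x\Theta_k$ equals $3(\omega-\bar\omega)$. This gives smoothness along $D$ modulo $p\neq3$.

Modulo $p$, the content of $\Theta_k$ is $\gcd(\nu,q)$. It is trivial unless $p$ divides $3k+1$. In that case it is $u+1$, which splits into two distinct conjugate factors because $p\equiv1\pmod3$.

It remains to exclude a self-conjugate or repeated factor of degree one in $s$. Its root $\varphi\in\mathbb F_p(x)$ would satisfy $\varphi\bar\varphi=1$ and $\varphi+1+\varphi^{-1}=q/\nu$. Evaluating at $x=1$ forces $p=3$ and $\varphi(1)=1$. Then $(\varphi-1)^2/\varphi=q/\nu$ vanishes to order four at $x=1$. So $\varphi=1+e(x-1)^2+\cdots$ with $e\neq0$, whereas $\varphi\bar\varphi=1$ gives $2e=0$. ∎

The field $\mathbb Q(C)$ is biquadratic over $\mathbb Q(u)$. Let $\sigma_1$ invert $x$ and fix $s$, and let $\sigma_2$ invert $s$ and fix $x$. Their product is the bar involution. The fixed field of $\sigma_1$ is the function field of the genus one curve
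$$E:\quad w^2=(q+\nu)(q-3\nu),\qquad w=\nu\,(s-s^{-1}).$$

**Lemma 9.2.** *The polynomial $\Theta_k$ is realizable if and only if $(-3,q)$ is trivial over $\mathbb Q(E)$.*

*Proof.* The identity $4q=(u-2)^2+3(u^2-4)$ gives $(-3,q)=(u^2-4,q)$. So the condition says that $q=\psi\cdot\sigma_1\psi$ for some $\psi\in\mathbb Q(C)$. We compare it with Proposition 2.3(b) through the equation
$$q\cdot g\cdot\sigma_2g=\kappa\,\varphi\bar\varphi,\qquad g=\bar g,\quad\varphi\in\mathbb Q(x)^\times,\quad\kappa\in\mathbb Q^\times.\tag{2}$$

Over each of $x=1$ and $x=-1$, the curve $C$ has a single closed point. Its residue field is imaginary quadratic, and equals $\mathbb Q(\omega)$ for $x=1$. Let $\rho\,(x-x^{-1})^j$ be the leading term of $g$ at this point, so that $\bar\rho=(-1)^j\rho$. Comparing leading terms in (2) gives
$$3\rho\bar\rho\in(-1)^{j+1}\kappa\,\mathbb Q^{\times2}\ \text{ at }x=1,\qquad \rho\bar\rho\in(-1)^j\kappa\,\mathbb Q^{\times2}\ \text{ at }x=-1.\tag{3}$$

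Suppose that $\operatorname{div}(g)+D$ is a norm. Push it forward to the punctured $x$-line, where $D$ becomes $\operatorname{div}(q)$. Points outside the torus contribute only norms, so we obtain (2). At $x=1$ the order $j$ is odd, and thus $\rho\in\mathbb Q\sqrt{-3}$. By (3), $\kappa$ is a square, and we may take $\kappa=1$. Then $\psi=\varphi/g$ satisfies $q=\psi\cdot\sigma_1\psi$.

Conversely, let $q=\psi\cdot\sigma_1\psi$. The function $\psi/\bar\psi$ is fixed by $\sigma_2$. By Hilbert's Theorem 90, it equals $\varphi/\bar\varphi$ with $\varphi\in\mathbb Q(x)$. Then $g=\varphi/\psi$ satisfies (2) with $\kappa=1$. The signs in (3) show that $\operatorname{div}(g)+D$ has even coefficients over $x=\pm1$.

Any other self-conjugate point lies over a self-conjugate point $\mathfrak x$ of the $x$-line, at which the pushforward of $\operatorname{div}(g)+D$ is even. If $\mathfrak x$ ramifies in $C$, the coefficient above it is even. Otherwise the one or two coefficients above $\mathfrak x$ have the same parity. If they are odd, multiply $g$ by the minimal polynomial of $u(\mathfrak x)$. After finitely many such steps, $\operatorname{div}(g)+D$ is a norm. ∎

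**Lemma 9.3.** *The class $(-3,q)$ is trivial over $\mathbb Q(E)$ if and only if $\Gamma_k$ has a rational point.*

*Proof.* For a parameter $t$, we have on $E$
$$w^2+3(\nu+tq)^2=q\,G_t,\qquad G_t=(1+3t^2)\,q+(6t-2)\,\nu.\tag{4}$$
We claim that $(-3,q)$ is trivial exactly when, for some $t\in\mathbb Q$, the discriminant of the quadratic polynomial $G_t(u)$ lies in $-3\,\mathbb Q^2$.

If it does, then $G_t=(1+3t^2)\big((u-u_0)^2+3v_0^2\big)$ with $u_0,v_0\in\mathbb Q$. By (4), $q$ is then a norm from $\mathbb Q(E)(\sqrt{-3})$.

For the converse, let $\sigma$ be the conjugation of $\mathbb Q(\sqrt{-3})$ and let $\iota$ be the involution $w\mapsto-w$. Let $O$ be the sum of the two points at infinity of $E$, both of which are rational. Let $Q$ be the degree two divisor $\{q=0,\ w=\sqrt{-3}\,\nu\}$. Then $\operatorname{div}(q)=Q+\sigma Q-2O$.

If $q=\psi\cdot\sigma\psi$, then $\operatorname{div}(\psi)-Q+O=W-\sigma W$ for some divisor $W$. Adding a multiple of a rational point, we may assume that $W$ has degree one. It is then linearly equivalent to a point $P\in E(\mathbb Q(\sqrt{-3}))$, and
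$$P+\iota\sigma P\sim2O-Q.$$

The linear system $|2O-Q|$ is the pencil spanned by $q$ and $w-\sqrt{-3}\,\nu$. The member given by $q$ lies over $u=2$ and $u=-1$, which are not conjugate values. So $P+\iota\sigma P$ is given by $w-\sqrt{-3}\,(\nu+tq)$ for some $t$, and invariance under $\iota\sigma$ forces $t\in\mathbb Q$. By (4), the roots of $G_t$ are $u(P)$ and its conjugate. This proves the claim.

The discriminant of $G_t$ is
$$\big(3(1+3t^2)-k(6t-2)\big)^2-4(1+3t^2)(6t-2).$$
With $r=(1+3t)/(3-3t)$, it equals $-\frac{27}{16}(1-t)^4$ times the quartic defining $\Gamma_k$. The excluded value $t=\infty$ corresponds to $r=-1$. There the quartic equals $-48$, which is not a square. ∎

*Proof of Theorem 2.5.* The equivalence follows from Lemmas 9.2 and 9.3.

For $k=2$ and $k=4$, the leading coefficient $-3(k-1)(k-5)$ of the quartic is $9$, so the points at infinity are rational. The curve $\Gamma_6$ contains $(r,v)=(2,9)$, and $\Gamma_{10}$ contains $(4/3,11/3)$.

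For $k=16$, the equation is
$$v^2=(13-9r^2)(55r^2-67).$$
The curve has good reduction, and hence $p$-adic points, outside $\{2,3,5,7,11,13,67\}$. At the remaining places, points are given by:

* $r=\infty$ over $\mathbb Q_2$;
* $r=0$ over $\mathbb Q_5$ and $\mathbb Q_{11}$;
* $r=1$ over $\mathbb Q_7$, $\mathbb Q_{13}$ and $\mathbb Q_{67}$;
* $r=\sqrt{13}/3$ over $\mathbb Q_3$ and $\mathbb R$.

Suppose that $r=m/n$, with $m$ and $n$ coprime, gives a rational point. The integers $13n^2-9m^2$ and $55m^2-67n^2$ are nonzero and cannot both be negative. Their greatest common divisor divides $13\cdot55-9\cdot67=112$. Hence
$$13n^2-9m^2=e\,v_1^2,\qquad55m^2-67n^2=e\,v_2^2,\qquad e\in\{1,2,7,14\}.$$
The first conic requires $-e$ to be a square modulo $13$, so $e\in\{1,14\}$. The second requires $3e$ to be a square modulo $5$, which excludes both values. ∎
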